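\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\bm{x}}
\newcommand{\U}{\bm{U}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\title{Exponential decay of intersection volume by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Kim, Liu and Tran that, in Hamming spaces, Johnson spaces and symmetric groups, the overlap of two balls decays exponentially in the distance between their centers. A reflection exchanging the centers and the binomial theorem replace the volume growth estimates and concentration inequalities of the original proof. The rates are explicit.

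We also find the optimal order of the exponent in their criterion for general metric spaces, which differs from the one they state. Their results on the list size of random codes and on linear improvements of the sphere-covering bound in these three spaces follow by short arguments.
\end{abstract}

\section{Introduction}

How much of a ball is covered by a second ball of the same radius? In Euclidean space one can enclose the common part in a smaller ball. In the spaces of coding theory this is usually impossible, and the first estimates came from explicit sums of binomial coefficients. Jiang and Vardy~\cite{JV} and Vu and Wu~\cite{VW} analysed these sums for Hamming balls whose centers are at distance linear in the dimension $n$; see Kougang-Yombi and H\k{a}z{\l}a~\cite{KH} for a recent study of the exponent in that regime. Li and Wootters~\cite{LW} treated all distances in the binary cube, at the cost of a factor $O(\sqrt n)$.

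Kim, Liu and Tran~\cite{KLT} gave dimension-free bounds for Hamming spaces, Johnson spaces and symmetric groups. They first derive a general criterion with three hypotheses, and then check these in each space. Nearly all of the work is in the second step. It takes an estimate of volume growth, a computation of a mean, and concentration inequalities on slices, which in turn rest on theorems of Azuma--Hoeffding, McDiarmid, Bobkov and Wormald. We show that all of this can be avoided.

\subsection{One condition for small intersection}

In a finite metric space $(X,\dd)$, let $B(a,r)$ and $S(a,r)$ be the sets of points at distance at most $r$ and exactly $r$ from $a$. We call the latter a \emph{shell}. Volume means cardinality. Put
\[
\varphi_r(a,b)=\frac{\vol(B(a,r)\cap B(b,r))}{\vol(B(a,r))}
\qquad\text{and}\qquad
\ell_{a,b}(x)=\dd(x,b)-\dd(x,a).
\]
Here is the decay theorem, with explicit constants.

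\begin{theorem}\label{thm:main}
Let $r\ge0$, and let $a,b$ be points at distance $k$ in one of the following spaces.
\begin{itemize}
\item[\rm(i)] In the Hamming space $[q]^n$, if $0<p<1-1/q$ and $r\le pn$, then
\[
\varphi_r(a,b)\le\rho^k,\qquad\text{where}\quad
\rho=1-\Big(\sqrt{1-p}-\sqrt{p/(q-1)}\Big)^2<1.
\]
\item[\rm(ii)] In the Johnson space $\binom{[n]}{w}$ with $0<w<n$, if $0<\eps<1$ and $r\le(1-\eps)w(n-w)/n$, then
\[
\varphi_r(a,b)\le(1-\eps^2)^k.
\]
\item[\rm(iii)] In the symmetric group $S_n$, if $0<\eps<1$ and $r\le(1-\eps)n$, then
\[
\varphi_r(a,b)\le 3e\,(1-\eps/2)^k.
\]
\end{itemize}
\end{theorem}

In \cite[Lemmas 4.2--4.4]{KLT} the bounds are written as $2e^{-\Omega_{p,q}(k)}$ in case (i) and as $2e^{-\Omega_\eps(k+k^2/r)}$ in cases (ii) and (iii). Theorem~\ref{thm:main} gives them throughout their stated ranges. Indeed, the balls meet only if $k\le2r$, and then $k^2/r\le 2k$. The leading constant is immaterial, because for $C\ge2$,
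\begin{equation}\label{eq:const}
0\le\varphi\le\min\{1,Ce^{-y}\}\quad\Longrightarrow\quad
\varphi\le\varphi^{1/\log_2C}\le2e^{-y/\log_2C}.
\end{equation}

The proof rests on the following observation, which leaves just one quantity to estimate.

\begin{lemma}[Reflection]\label{lem:reflect}
Suppose that an isometry of $X$ exchanges $a$ and $b$. Then for all $r\ge0$ and $z>0$,
\[
\varphi_r(a,b)\le\E\, z^{-\ell_{a,b}(\x)},
\]
where $\x$ is uniformly distributed on $B(a,r)$.
\end{lemma}

A point of $S(a,r-i)$ lies in $B(b,r)$ when $\ell_{a,b}\le i$. This threshold rises as we move inwards, which is why the inner shells have to be discarded by a growth estimate in~\cite{KLT}. No threshold appears in Lemma~\ref{lem:reflect}. A single bound will hold on every shell, so the sizes of the shells never enter.

Lemma~\ref{lem:reflect} is a variant of the classical Chernoff--Bhattacharyya argument, and $\rho$ is the Bhattacharyya coefficient~\cite{Bha} of the $q$-ary symmetric channel. Dong, Mani and Zhao~\cite{DMZ} also use the symmetry between the centers, to halve the explicit sum for Hamming balls of radius $O(\sqrt n)$.

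\subsection{General metric spaces}

The criterion \cite[Theorem 1.1]{KLT} assumes no symmetry. It concerns a finite space with an integer-valued metric, positive integers $r,k$, and constants $c,\alpha,K>0$, under the following hypotheses.
\begin{itemize}
\item[(A1)] $\vol(B(a,r-t))\le2e^{-ct}\vol(B(a,r))$ for all $a\in X$ and $0\le t<r$.
\item[(A2)] If $\dd(a,b)=k$, $0\le i\le\alpha k$ and $\x$ is uniform on $S(a,r-i)$, then $\E\ell_{a,b}(\x)\ge2\alpha k$.
\item[(A3)] In the setting of (A2), $\PP(|\ell_{a,b}(\x)-\E\ell_{a,b}(\x)|\ge t)\le2e^{-t^2/K}$ for all $t\ge0$.
\end{itemize}
The conclusion stated there is $\varphi_r(a,b)\le2e^{-\Omega_{c,\alpha}(k+k^2/K)}$. This is false as written: the sum must be replaced by a minimum, and the resulting exponent has the best possible order.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{itemize}
\item[\rm(a)] Under {\rm(A1)--(A3)}, any two points $a,b$ at distance $k$ satisfy
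\[
\varphi_r(a,b)\le2e^{-c\lfloor\alpha k\rfloor}+2e^{-\alpha^2k^2/K},
\]
and hence $\varphi_r(a,b)\le2e^{-\Omega_{c,\alpha}(\min\{k,\,k^2/K\})}$.
\item[\rm(b)] For every $K>0$ and every positive multiple $k$ of $4$, there is a space satisfying {\rm(A1)--(A3)} with $r=2k$, $c=1$ and $\alpha=1/4$, in which two points at distance $k$ have
\[
\varphi_r(a,b)\ge\tfrac13e^{-\min\{3k,\,k^2/K\}}.
\]
\end{itemize}
\end{theorem}

Taking $K=k^2$ and $k\to\infty$ in (b) refutes the version with the sum. Part (a) is what the argument in~\cite{KLT} establishes; our proof of it only condenses theirs, and we do not use it elsewhere. For Johnson spaces and symmetric groups, (A3) is verified in~\cite{KLT} with $K=\Theta(r)$, so (a) gives the exponent $\Omega(k^2/r)$. That suffices for their applications, where $k=\Omega(n)$. Theorem~\ref{thm:main} supplies the stated exponent $\Omega(k)$ for all $k$.

\medskip
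\noindent\textbf{Notations.} We write $[n]=\{1,\dots,n\}$. The distance between two words in $[q]^n$, or two permutations in $S_n$, is the number of positions at which they disagree. The distance between $x,y\in\binom{[n]}{w}$ is $w-|x\cap y|$. In these spaces the volume of a ball depends only on its radius $r$, and is denoted by $\vol(r)$. Random objects are set in bold, and $\x\sim A$ means that $\x$ is uniform on $A$. Statements and numbering quoted from~\cite{KLT} are those of the arXiv version.

\section{Applications}

\subsection{Lists in random codes}

Call a code in $[q]^n$ \emph{$(p,L)$-list decodable} if no ball of radius $pn$ holds more than $L$ codewords. A \emph{random code of rate $R$} consists of $\lceil q^{Rn}\rceil$ independent uniform words. Let
\[
h_q(p)=p\log_q(q-1)-p\log_qp-(1-p)\log_q(1-p).
\]
At rate $1-h_q(p)-\eps$, a union bound shows that lists of size $\lceil1/\eps\rceil$ suffice with high probability. Refining a second moment argument of Guruswami and Narayanan~\cite{GN}, Li and Wootters~\cite{LW} proved this asymptotically tight for $q=2$. Their conjecture that the same holds for every $q$ was settled in \cite[Theorem 2.3]{KLT}, which we recover as follows. See also~\cite{GMRSW} for a general description of threshold rates of random codes.

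\begin{theorem}\label{thm:list}
Fix $q\ge2$, $0<p<1-1/q$ and $0<\eps<1-h_q(p)$, and let $\rho$ be as in Theorem~\ref{thm:main}. Let $L$ be a positive integer with
\begin{equation}\label{eq:L}
\eps L<1-\log_q\big(1+(q-1)\rho^L\big).
\end{equation}
With probability $1-e^{-\Omega(n)}$, a random code of rate $1-h_q(p)-\eps$ has $L$ distinct codewords in some ball of radius $pn$. In particular, for some $\gamma=e^{-\Omega_{p,q}(1/\eps)}$, with probability $1-e^{-\Omega(n)}$ it is not $(p,\frac{1-\gamma}{\eps}-1)$-list decodable.
\end{theorem}

\subsection{Beating the covering bound}

In each of our three spaces, a greedy choice gives at least $|X|/\vol(r)$ points with pairwise distances greater than $r$. Jiang and Vardy~\cite{JV} gained a factor of order $n$ for binary codes by passing to a locally sparse graph, and Vu and Wu~\cite{VW} extended this to all alphabets. Constant-weight codes, and permutation codes in the range below, were treated in \cite[Theorems 2.6 and 2.7]{KLT}.

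\begin{theorem}\label{thm:GV}
Fix $\tau>0$, together with $p,q$ in case {\rm(i)} of Theorem~\ref{thm:main}, or $\eps$ in cases {\rm(ii)} and {\rm(iii)}. For every integer $r\ge\tau n$ allowed by that theorem, the space $X$ contains $\Omega(n)\cdot|X|/\vol(r)$ points with pairwise distances greater than $r$.
\end{theorem}

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:general}, \ref{thm:GV} and~\ref{thm:list} are proved in Sections~\ref{sec:general}, \ref{sec:GV} and~\ref{sec:list}, which are independent of one another.

\section{Reflection and the proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on we abbreviate $\ell_{a,b}$ to $\ell$.

\begin{proof}[Proof of Lemma~\ref{lem:reflect}]
The isometry permutes $T=B(a,r)\cap B(b,r)$ and changes the sign of $\ell$. Hence
\[
|T|\le\sum_{x\in T}\frac{z^{\ell(x)}+z^{-\ell(x)}}2
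=\sum_{x\in T}z^{-\ell(x)}\le\sum_{x\in B(a,r)}z^{-\ell(x)}.\qedhere
\]
\end{proof}

Our other ingredient is a familiar estimate for sampling without replacement, due to Hoeffding~\cite{Hoe}. The proof is Chv\'atal's~\cite{Chv}.

\begin{lemma}\label{lem:sample}
Let $\U$ be a uniform $s$-subset of an $m$-set, where $s\le pm$, and let $D$ be a fixed $k$-subset. Then $\E z^{|\U\cap D|}\le(1+p(z-1))^k$ for every $z\ge1$.
\end{lemma}

\begin{proof}
Every set $J$ has $\PP(J\subseteq\U)\le(s/m)^{|J|}\le p^{|J|}$, so
\[
\E z^{|\U\cap D|}=\sum_{J\subseteq D}(z-1)^{|J|}\,\PP(J\subseteq\U)\le(1+p(z-1))^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each space has an isometry exchanging $a$ and $b$. Take $x\mapsto a+b-x \pmod q$ in (i), a permutation of $[n]$ that swaps $a\setminus b$ with $b\setminus a$ and fixes the rest in (ii), and $x\mapsto ax^{-1}b$ in (iii). By Lemma~\ref{lem:reflect}, it is enough to find one $z$ for which $\E z^{-\ell(\x)}$ obeys the claimed bound on every nonempty shell of $B(a,r)$. So let $\x\sim S(a,s)$ with $s\le r$.

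\smallskip
(i) Let $D$ and $\U$ be the sets of coordinates where $b$ and $\x$, respectively, differ from $a$. Then $\U$ is a uniform $s$-subset of $[n]$, and the coordinates of $\x$ are independent given $\U$. Let $z\ge1$. A coordinate outside $D$ contributes the factor $1$ to $z^{-\ell(\x)}$, and one in $D\setminus\U$ contributes $1/z$. A coordinate $i\in D\cap\U$ contributes $z$ if $\x_i=b_i$ and $1$ otherwise, which is $y=\frac{z+q-2}{q-1}\ge1$ on average. By Lemma~\ref{lem:sample},
\[
\E z^{-\ell(\x)}=z^{-k}\,\E(zy)^{|\U\cap D|}
\le\Big(\frac{1-p}{z}+\frac{p(z+q-2)}{q-1}\Big)^k.
\]
For $z=\sqrt{(q-1)(1-p)/p}>1$, the right side is $\rho^k$.

\smallskip
(ii) Here $\x=(a\setminus\U)\cup\U'$, where $\U$ and $\U'$ are independent uniform $s$-subsets of $a$ and $[n]\setminus a$. Thus
\[
\ell(\x)=|\x\cap a|-|\x\cap b|=k-|\U\cap(a\setminus b)|-|\U'\cap(b\setminus a)|.
\]
The assumption on $r$ gives $\frac sw+\frac s{n-w}\le1-\eps$. For $z\ge1$, Lemma~\ref{lem:sample} and the AM--GM inequality yield
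\[
\E z^{-\ell(\x)}
\le z^{-k}\Big(1+\frac{s(z-1)}w\Big)^k\Big(1+\frac{s(z-1)}{n-w}\Big)^k
\le z^{-k}\Big(1+\frac{(1-\eps)(z-1)}2\Big)^{2k}.
\]
For $z=\frac{1+\eps}{1-\eps}$, the right side is $(1-\eps^2)^k$.

\smallskip
(iii) We may take $a$ to be the identity. Let $D$ and $\U$ be the sets of points moved by $b$ and $\x$, and let $\bm A=\{i\in\U:\x(i)=b(i)\}$. The permutations $\x$ and $b$ disagree exactly on $(D\setminus\U)\cup(\U\setminus\bm A)$, so
\[
\ell(\x)=k-|\U\cap D|-|\bm A|.
\]
The set $\U$ is a uniform $s$-subset of $[n]$, and given $\U$, the permutation $\x$ is a uniform derangement of $\U$. The shell is nonempty, so $s\ne1$ and there are $s!\sum_{j=0}^s(-1)^j/j!\ge s!/3$ derangements. At most $(s-j)!$ of them agree with $b$ on a given $j$-subset of $\U$. Counting the subsets of $\bm A$, we obtain
\[
\E\big[2^{|\bm A|}\,\big|\,\U\big]\le\sum_{j=0}^s\binom sj\frac{(s-j)!}{s!/3}\le3e.
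\]
Lemma~\ref{lem:sample} with $p=1-\eps$ and $z=2$ now gives
\[
\E2^{-\ell(\x)}\le3e\cdot2^{-k}\,\E2^{|\U\cap D|}\le3e\,(1-\eps/2)^k.\qedhere
\]
\end{proof}

\section{The exponent in general metric spaces}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) Let $t=\lfloor\alpha k\rfloor$. The points with $\dd(x,a)<r-t$ make up at most a $2e^{-ct}$ fraction of $B(a,r)$ by (A1); if $t\ge r$ there are none. Any other point of the intersection lies on a shell $S(a,r-i)$ with $0\le i\le t$, and has $\ell(x)\le i\le\alpha k$. By (A2), this is at least $\alpha k$ below the mean of $\ell$ on that shell. By (A3), such points make up at most a $2e^{-\alpha^2k^2/K}$ fraction of the shell. This proves the first bound, and \eqref{eq:const} gives the second.

\smallskip
(b) Put $y=k^2/K$, $N=\lceil e^{3k}\rceil$ and $M=\lfloor Ne^{-y}\rfloor$. Let $X=\{a,b\}\cup Y$, where $\dd(a,b)=k$ and distinct points of $Y$ are at distance $2k$. Call $(\dd(x,a),\dd(x,b))$ the \emph{type} of $x\in Y$, and let $Y$ consist of
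\begin{itemize}
\item $M$ points of type $(2k,2k)$;
\item $N$ points of each of the types $(2k,3k)$ and $(3k,2k)$;
\item one point of each of the types $(2k-i,3k-i)$ and $(3k-i,2k-i)$, for $1\le i\le k/4$.
\end{itemize}
Triangles containing both $a$ and $b$ satisfy the triangle inequality by inspection. So do all others, since their sides lie in $[7k/4,3k]$. The space is symmetric in $a$ and $b$, and no other pair is at distance $k$.

A ball of radius less than $2k$ has at most $k/4+2\le k$ points, and one of radius $2k$ has at least $N\ge ke^{2k}$. This gives (A1). On $S(a,2k-i)$ with $1\le i\le k/4$ we have $\ell=k$, so (A2) and (A3) hold there. On $S(a,2k)$, the value of $\ell$ is $0$ with probability
\[
\delta=\frac{M}{M+N}\le\min\{1/2,e^{-y}\},
\]
and is $k$ otherwise. Its mean is at least $k/2$, which gives (A2). Its deviation from the mean never exceeds $k$, and exceeds $\delta k$ with probability at most $e^{-k^2/K}$. This gives (A3) for $t>\delta k$. For $t\le\delta k$ we have $t^2/K\le ye^{-2y}<\ln2$, and (A3) is trivial.

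Finally, the intersection consists of $a$, $b$ and the points of type $(2k,2k)$. Therefore
\[
\varphi_{2k}(a,b)=\frac{M+2}{M+N+k/4+2}\ge\frac{M+2}{3N}\ge\frac13\max\{e^{-y},e^{-3k}\}.\qedhere
\]
\end{proof}

\section{Gilbert--Varshamov type bounds}\label{sec:GV}

We use the reduction of Jiang and Vardy, as do Kim, Liu and Tran. The growth estimate that it needs turns out to be a consequence of Theorem~\ref{thm:main}. The graph theoretic input is the following.

\begin{theorem}[Alon, Krivelevich and Sudakov~\cite{AKS}]\label{thm:AKS}
Let $G$ be a graph of maximum degree $D$ in which every neighborhood spans at most $D^2/f$ edges, where $2\le f\le D^2$. Then $\chi(G)\le CD/\log f$ for an absolute constant $C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:GV}]
The greedy bound handles bounded $n$, so let $n$ be large. Put $V=\vol(r)$ and $k=\lfloor r/2\rfloor$. By Theorem~\ref{thm:main}, there is $\eta=e^{-\Omega(n)}$ such that $\varphi_r(a,b)\le\eta$ whenever $\dd(a,b)\ge k$. Each of our spaces contains two points $a,b$ at distance exactly $k$, and for these $B(a,r-k)\subseteq B(a,r)\cap B(b,r)$. Hence $1\le\vol(r-k)\le\eta V$.

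Join two distinct points of $X$ if their distance is at most $r$. This graph is regular of degree $D=V-1\ge V/2$. As $r-k\ge k$, the number of edges in the neighborhood of any point $a$ is at most
\[
\frac V2\sum_{b\in B(a,r)}\varphi_r(a,b)\le\frac V2\big(\vol(r-k)+\eta V\big)\le\eta V^2\le4\eta D^2.
\]
Apply Theorem~\ref{thm:AKS} with $f=1/(4\eta)$ and take a largest color class.
\end{proof}

\section{List size of random codes}\label{sec:list}

We follow the second moment method of~\cite{GN,LW,KLT}. Lemma~\ref{lem:sample} lets us treat all overlaps between two lists at once.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\bm c_1,\dots,\bm c_M$ be the random words, and write $V=\vol(pn)$, $\mu=V/q^n$ and $\varphi=\varphi_{pn}$. The standard estimate $V=q^{h_q(p)n+o(n)}$ gives $M\mu=q^{-\eps n+o(n)}$.

Call a pair $(a,I)\in[q]^n\times\binom{[M]}L$ a \emph{witness} if $\bm c_i\in B(a,pn)$ for all $i\in I$, and let $\bm W$ be the number of witnesses. One pair is a witness with probability $\mu^L$. Two pairs $(a,I)$ and $(b,J)$ are both witnesses with probability $\mu^{2L}(\varphi(a,b)/\mu)^{|I\cap J|}$, where $0^0=1$. Choose $\bm a,\bm b,\bm I,\bm J$ independently and uniformly, and put $\bm Z=L\varphi(\bm a,\bm b)/(M\mu)$. Conditioning on $\bm a,\bm b,\bm J$ and using Lemma~\ref{lem:sample} with $z=1+\varphi(\bm a,\bm b)/\mu$, we get
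\[
\frac{\E\bm W^2}{(\E\bm W)^2}
=\E\Big(\frac{\varphi(\bm a,\bm b)}\mu\Big)^{|\bm I\cap\bm J|}
\le\E(1+\bm Z)^L\le1+2^L\big(\E\bm Z+\E\bm Z^L\big).
\]
Double counting gives $\E\varphi(\bm a,\bm b)=\mu$, so $\E\bm Z=L/M=e^{-\Omega(n)}$. By Theorem~\ref{thm:main}(i) and \eqref{eq:L},
\[
\E\bm Z^L\le\Big(\frac L{M\mu}\Big)^L\E\rho^{L\dd(\bm a,\bm b)}
=q^{\eps Ln+o(n)}\Big(\frac{1+(q-1)\rho^L}q\Big)^n=e^{-\Omega(n)}.
\]
By Chebyshev's inequality, $\bm W\ge\frac12\E\bm W$ with probability $1-e^{-\Omega(n)}$.

Given that $(a,I)$ is a witness, its $L$ words are independent and uniform in $B(a,pn)$. So the expected number of witnesses with a repeated word is at most $L^2\E\bm W/V$. By Markov's inequality, with probability $1-e^{-\Omega(n)}$ there are fewer than $\frac12\E\bm W$ of them. This proves the first assertion.

For the second, choose $\eps_0=\eps_0(p,q)\in(0,1/4]$ so that $2q\rho^{1/(4\eps)}\le\rho^{1/(8\eps)}\le1/2$ for all $\eps\le\eps_0$. For such $\eps$, take $\gamma=\rho^{1/(8\eps)}$ and $L=\lfloor(1-\gamma)/\eps\rfloor\ge1/(4\eps)$. Then
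\[
\log_q\big(1+(q-1)\rho^L\big)<2q\rho^L\le\gamma\le1-\eps L.
\]
Thus \eqref{eq:L} holds, and $L>\frac{1-\gamma}\eps-1$ as required. For $\eps>\eps_0$, take $\gamma=1-\eps_0\le e^{-\eps_0^2/\eps}$. The list size $\frac{1-\gamma}\eps-1$ is then negative, and there is nothing to prove.
\end{proof}

\end{document}
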